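\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rel}{\mathbb{R}\mathrm{el}}
\newcommand{\Bil}{\mathbb{B}\mathrm{il}}
\newcommand{\Prof}{\mathbb{P}\mathrm{rof}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sto}{\nrightarrow}

\title{Double categories of relations beyond stable factorisation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

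\begin{document}
\begin{abstract}
We characterise the virtual double categories of relations relative to arbitrary
orthogonal factorisation systems. They are double categories exactly when the left
class is stable under pullback along the right class and along product projections.
This removes stability from the characterisation theorem of Hoshino and Nasu.
The proof goes through a classification of all equipments with strong tabulators,
which assumes no limits, no cartesian structure and no Beck--Chevalley condition.
We also show that three hypotheses of the original theorem are independent, and that
a stable algebraic weak factorisation system has a double category of algebraic
relations only if it is orthogonal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An orthogonal factorisation system $(\E,\M)$ on a category $\C$ gives a notion of
relation. An $\M$-relation from $A$ to $B$ is an arrow in $\M$ with codomain
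$A\times B$, and two relations are composed by forming a pullback and taking its
$\M$-image. Klein \cite{Kle70}, Kelly \cite{Kel91} and Pavlovi\'c \cite{Pav95}
developed this calculus for \emph{stable} systems, those for which $\E$ is stable
under pullback.

Keeping the arrows of $\C$ alongside the relations produces a double category
$\Rel_{\E,\M}(\C)$. Building on work of Niefield \cite{Nie12}, Aleiferi \cite{Ale18}
and Lambert \cite{Lam22}, Hoshino and Nasu \cite{HN25} proved that the double
categories obtained from stable systems on finitely complete categories are exactly
the equipments $\D$ with strong tabulators such that
\begin{itemize}
\item[(C)] $\D$ is cartesian,
\item[(B)] $\D$ has Beck--Chevalley pullbacks, and
\item[(F)] the class $\Fib(\D)$ of fibrations is closed under composition.
\end{itemize}
Without stability the $\M$-relations still form a \emph{virtual} double category.
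In \cite[\S5]{HN25} the authors propose extending their theory to this case, and ask
whether an unstable system can give a double category. They also expect every stable
algebraic weak factorisation system to give one.

Our main result covers all orthogonal factorisation systems. Arrows in $\M$ are
required to have pullbacks, but no other pullbacks are assumed.

\begin{theorem*}[Theorems \ref{thm:virtual} and \ref{thm:main}]
Let $\D$ be a virtual double category whose vertical category $\C$ has finite
products. The following are equivalent.
\begin{enumerate}
\item[(i)] $\D\simeq\Rel_{\E,\M}(\C)$ for an orthogonal factorisation system $(\E,\M)$.
\item[(ii)] $\D$ has restrictions and strong tabulators, and every span in $\C$ is a
cover followed by a tabulator.
\end{enumerate}
If $\D$ is a double category, they are also equivalent to each of the following.
\begin{enumerate}
\item[(iii)] $\D$ is an equipment with an $\M$-comprehension scheme for some class
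$\M$ closed under composition.
\item[(iv)] $\D$ is a cartesian equipment with strong tabulators, its vertical cells
are invertible, and $\Fib(\D)$ is closed under composition.
\end{enumerate}
Moreover, $\Rel_{\E,\M}(\C)$ is a double category if and only if $\E$ is stable under
pullback along arrows in $\M$ and along product projections.
\end{theorem*}

We call the systems in the last sentence \emph{weakly stable}. They form a strictly
larger class than the stable ones, and (B) singles out the stable ones among them.
Conditions (ii) and (iii) do not mention a cartesian structure on $\D$; it is a
consequence of them.

The theorem is derived from a more general one in which (C), (B), (F) and the finite
products are all dropped. Theorem \ref{thm:classification} classifies \emph{all}
equipments with strong tabulators by reflective classes of spans. Each of the three
relaxations admits new examples: we show that none of (C), (B), (F) follows from the
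other two.

We then turn to algebraic weak factorisation systems. The expectation recalled above
is false. In fact it fails for every stable system that is not already orthogonal.
Table \ref{tab:summary} collects the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|p{8.2cm}|c|}
\hline
Factorisation system & Virtual double category of relations & \\
\hline\hline
orthogonal & has restrictions, strong tabulators and cover factorisations
 & \ref{thm:virtual}\\
weakly stable orthogonal & is moreover a double category & \ref{thm:main}\\
stable orthogonal & has moreover Beck--Chevalley pullbacks & \ref{prop:stable}\\
\hline
algebraic & is a double category iff the fibration of algebras is elementary
 existential & \ref{thm:automatic}\\
stable algebraic & is a double category iff the system is orthogonal & \ref{thm:awfs}\\
\hline
\end{tabular}
\caption{Factorisation systems and their relations}
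\label{tab:summary}
\end{table}

Apart from \cite{HN25}, the closest work is that of Nasu \cite{Nas25}. He studies a
virtual double category $\Bil(\mathfrak p)$ attached to a fibration $\mathfrak p$ with
finite products, and proves that it is a cartesian equipment exactly when $\mathfrak p$
is elementary existential. He characterises the resulting cartesian equipments by the
Frobenius axiom of \cite{WW08}, and revisits the stable theorem from this viewpoint.
Together with the fibrational description of factorisation systems in \cite{HJ03},
this suggests a variant of (i)$\Leftrightarrow$(iv) with the Frobenius axiom in place
of invertibility; we claim no novelty for that variant. These characterisations
concern cartesian equipments, whereas ours include non-cartesian equipments and
virtual double categories without composites. We also show that the word `cartesian'
can be deleted from Nasu's first theorem (Theorem \ref{thm:automatic}).

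The comparison of a double category with spans by means of tabulators is due to
Niefield \cite{Nie12} and to Grandis and Par\'e \cite{GP17}, who study when it is
faithful. Its bicategorical ancestor is \cite{CKS84}. For spans in the absence of
pullbacks, see \cite{DPP10}. Our virtual notion of strong tabulator is modelled on
Koudenburg's cocartesian tabulations \cite{Kou22}.

\subsection*{Outline}
Section \ref{sec:background} fixes terminology. Section \ref{sec:axioms} proves the
classification and the main theorem. Section \ref{sec:classes} treats stable systems,
the independence examples, and algebraic relations. Section \ref{sec:future} records
what remains open.

\subsection*{Notation}
The composite of $f\colon X\to Y$ and $g\colon Y\to Z$ is $f;g$. If $x$ is regarded as
a generalised element, we also write $f(x)$ for $x;f$. A span $S\colon A\sto B$ has
apex $|S|$ and legs $l_S,r_S$. The pullback composite of spans, when it exists, is
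$S\cdot T$.

\section{Background}\label{sec:background}

\subsection{Virtual double categories}

We follow \cite{CS10}. A virtual double category $\D$ has a category $\D_0$ of objects
and vertical arrows, horizontal arrows $p\colon A\sto B$, and cells $P\Rightarrow q$
which compose by substitution. The source $P$ of a cell is a possibly empty path of
horizontal arrows, and its \emph{sides} are two vertical arrows. A cell is
\emph{globular} if its sides are identities.

A \emph{restriction} is a cell $q(f,g)\Rightarrow q$ with sides $(f,g)$ through which
every cell into $q$ with sides $(h;f,\ k;g)$ factors by a unique cell with sides
$(h,k)$. A \emph{composite} of $P$ is a globular cell $P\Rightarrow p$ whose
substitution gives a bijection from cells $(U,p,V)\Rightarrow q$ to cells
$(U,P,V)\Rightarrow q$, for all paths $U,V$ and all sides. We identify (pseudo) double
categories with virtual double categories in which all paths have composites
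\cite[\S5]{CS10}. Binary and nullary composites are written $p\odot q$ and $\Id_A$.
Pseudo double functors are the functors that preserve composites.

An \emph{equipment} is a double category with restrictions. In an equipment each
vertical arrow $f$ has a companion $f_!$ and a conjoint $f^*$. The restriction
$q(f,g)$ is $f_!\odot q\odot g^*$, and the extension of $p$ along $(f,g)$ is
$f^*\odot p\odot g_!$ \cite[\S4]{Shu08}. A double category is \emph{cartesian} if
$\D\to\D\times\D$ and $\D\to 1$ have right adjoints which are pseudo double functors.

\begin{definition}
An \emph{element} of $p\colon A\sto B$ at stage $X$ is a cell from the empty path at
$X$ to $p$. Its sides form a span $A\leftarrow X\to B$. Elements can be precomposed
with vertical arrows, so they form a presheaf on $\D_0$. An element is
\emph{tabulating} if it represents this presheaf, and its span of sides is then a
\emph{tabulator} of $p$.
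\end{definition}

Let $\xi$ be an element of $p\colon A\sto B$ at stage $X$ with sides $(l,r)$. For a
path $P$ ending at $A$, form $P^l$ by replacing its last arrow $u$ with $u(1,l)$. For
a path $Q$ starting at $B$, form $Q^r$ by replacing its first arrow $v$ with $v(r,1)$.
An empty path is replaced by the empty path at $X$. Substituting $\xi$ and the
restriction cells gives a function
\begin{equation}\label{eq:opcart}
\{(P,p,Q)\Rightarrow q\text{ with sides }(f,g)\}\longrightarrow
\{(P^l,Q^r)\Rightarrow q\text{ with sides }(f',g')\}.
\end{equation}
Here $f'=l;f$ if $P$ is empty and $f'=f$ otherwise, and similarly for $g'$.

\begin{definition}
Suppose that $\D$ has restrictions. The element $\xi$ is \emph{opcartesian} if
\eqref{eq:opcart} is always bijective. We say that $\D$ has \emph{strong tabulators}
if every horizontal arrow has an opcartesian tabulating element.
\end{definition}

For equipments this is the usual notion, by the following form of the sandwich lemma
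of \cite[\S2.1]{HN25}.

\begin{lemma}\label{lem:sandwich}
In an equipment, $\xi$ is opcartesian if and only if it exhibits $p$ as the extension
of $\Id_X$ along $(l,r)$. In particular, every span is the span of sides of an
opcartesian element.
\end{lemma}
\begin{proof}
For empty $P$ and $Q$, bijectivity of \eqref{eq:opcart} is the universal property of
the extension. Conversely, let $p=l^*\odot r_!$. Let $z$ be the composite of
$(P^l,Q^r)$, and let $\zeta$ be the horizontal composite of the substituted cells,
which has source $z$. We have $u(1,l)\cong u\odot l^*$ and $v(r,1)\cong r_!\odot v$.
Hence, if $P$ and $Q$ are non-empty, the companion and conjoint identities show that
$\zeta$ is invertible. If $P$, $Q$ or both are empty, they identify $\zeta$ with the
extension cell from $z$ to $l^*\odot z$, $z\odot r_!$ or $l^*\odot z\odot r_!$
respectively. In each case precomposition with $\zeta$ is bijective.
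\end{proof}

In a double category, a \emph{vertical cell} $f\Rightarrow g$ is an element of a
horizontal identity with sides $(f,g)$. We write $*$ for horizontal composition with
vertical cells. Thus vertical cells $\alpha\colon a'\Rightarrow a$ and
$\beta\colon b\Rightarrow b'$ turn an element $\xi$ of $p$ with sides $(a,b)$ into an
element $\alpha*\xi*\beta$ of $p$ with sides $(a',b')$. This operation is natural in
the stage, and identity cells act trivially.

The next two classes agree, for equipments, with those of \cite{HN25}.

\begin{definition}
A vertical arrow $e\colon X\to Y$ is a \emph{cover} if, for every $p$ and every span
$(a,b)$ with apex $Y$, precomposition with $e$ is a bijection from elements of $p$
with sides $(a,b)$ to elements of $p$ with sides $(e;a,\ e;b)$. If $\D_0$ has a
terminal object, an arrow $m\colon X\to A$ is a \emph{fibration} if the span
$(m,!)\colon A\sto 1$ is a tabulator. These classes are denoted $\Cov(\D)$ and
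$\Fib(\D)$.
\end{definition}

\subsection{Orthogonal factorisation systems}

A class of arrows is \emph{replete} if it contains the isomorphisms and is closed
under composition with them. Suppose that $\E$ and $\M$ are closed under composition
with isomorphisms, that $\E$ is left orthogonal to $\M$, and that every arrow factors
as $e;m$ with $e\in\E$ and $m\in\M$. Then $(\E,\M)$ is an orthogonal factorisation
system: both classes are replete and closed under composition, each is the orthogonal
complement of the other, and $\M$ is stable under those pullbacks which exist
\cite[\S14]{AHS90}.

\begin{definition}
Let $\C$ have finite products. By a \emph{factorisation system} on $\C$ we mean an
orthogonal factorisation system $(\E,\M)$ such that arrows in $\M$ have pullbacks
along all arrows. It is \emph{weakly stable} if $\E$ is stable under pullback along
arrows in $\M$ and along product projections.
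\end{definition}

Stability along $\M$ alone is known as the Frobenius condition; see \cite{GS17}.

\section{Axiomatising relations without stability}\label{sec:axioms}

\subsection{Strong tabulators}

In this subsection and the next, $\C$ is an arbitrary category.

\begin{definition}
A class $\R$ of spans in $\C$, closed under isomorphism of spans, is
\emph{restrictable} if for all $S\colon A\sto B$ in $\R$, $f\colon A'\to A$ and
$g\colon B'\to B$, the limit $A'\times_A|S|\times_BB'$ exists and the resulting span
$S(f,g)\colon A'\sto B'$ lies in $\R$. We call the members of $\R$ \emph{relations}.
\end{definition}

If $U$ is a relation and $S$ is any span composable with it, then $U\cdot S$ exists,
since its apex is that of $U(1,l_S)$. The same holds on the other side. So every path
$P$ of relations has a pullback composite $\overline P$, which is an identity span
when $P$ is empty. It need not be a relation.

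Let $\Rel_\R(\C)$ be the following virtual double category. Its vertical category is
$\C$ and its horizontal arrows are the relations. A cell $P\Rightarrow T$ with sides
$(f,g)$ is an arrow $|\overline P|\to|T|$ over $f$ and $g$. Substitution is
substitution of operations on compatible tuples of generalised elements.

\begin{theorem}\label{thm:embedding}
A virtual double category $\D$ has restrictions and strong tabulators if and only if
it is equivalent to $\Rel_\R(\C)$ for a restrictable class $\R$. One can take
$\C=\D_0$, and $\R$ is then the class of tabulators.
\end{theorem}
\begin{proof}
In $\Rel_\R(\C)$ the span $S(f,g)$ is a restriction. Elements of $S$ are arrows into
$|S|$, so the identity of $|S|$ is tabulating, and the tabulators are exactly the
relations. For this element, \eqref{eq:opcart} is precomposition with the canonical
isomorphism $|\overline{(P^l,Q^r)}|\cong|\overline{(P,S,Q)}|$. So tabulators are strong.

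Conversely, let $\R$ be the class of tabulators in $\D$, and choose a tabulator
$\top p$ for each $p$. An element of $p(f,g)$ with sides $(a,b)$ is the same as an
element of $p$ with sides $(a;f,\ b;g)$. Hence
\begin{equation}\label{eq:restr}
\top(p(f,g))\cong(\top p)(f,g),
\end{equation}
the limit on the right exists, and $\R$ is restrictable.

A cell $P\Rightarrow q$ sends compatible tuples of elements of the members of $P$ to
elements of $q$, naturally in the stage. By the Yoneda lemma it gives an arrow
$|\overline{\top P}|\to|\top q|$. Since substitution is associative and unital, this
defines a functor $\top\colon\D\to\Rel_\R(\D_0)$. It is the identity on $\D_0$ and
essentially surjective on horizontal arrows. It remains to see that it is bijective
on cells $P\Rightarrow q$ with given sides.

We use induction on the length of $P$. For empty $P$ this is the definition of a
tabulator. Let $P=(p,Q)$ and $\top p=(l,r)$. Since the tabulator is strong, cells
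$(p,Q)\Rightarrow q$ correspond by substitution to cells $Q^r\Rightarrow q$. The
functor $\top$ carries this substitution to precomposition with the arrow
$|\overline{\top(Q^r)}|\to|\overline{\top(p,Q)}|$, which is invertible by
\eqref{eq:restr}. The path $Q^r$ is shorter than $P$, so the claim follows.
\end{proof}

Fix a restrictable class $\R$. A map $w\colon S\to S'$ of spans from $A$ to $B$ is an
\emph{equivalence} if $\Hom(S',T)\to\Hom(S,T)$ is bijective for every relation
$T\colon A\sto B$. Equivalences satisfy the two-out-of-three property. Testing against
the relations $T(f,g)$ gives a second property:
\begin{itemize}
\item[(P)] an equivalence remains one when the legs of its source and target are
postcomposed with arrows $f\colon A\to A'$ and $g\colon B\to B'$.
\end{itemize}
A \emph{reflection} of $S$ is an equivalence $\eta_S\colon S\to LS$ whose target is a
relation.

\begin{definition}\label{def:system}
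A restrictable class is a \emph{system of relations} if
\begin{enumerate}
\item[(a)] every span has a reflection, and
\item[(b)] $U\cdot w$ and $w\cdot V$ are equivalences whenever $w$ is an equivalence
and $U$, $V$ are relations composable with it.
\end{enumerate}
\end{definition}

Given (a), a map $w$ is an equivalence exactly when $Lw$ is invertible. By
two-out-of-three, it is then enough to check (b) when $w$ is a reflection.

\begin{theorem}\label{thm:classification}
$\Rel_\R(\C)$ is a double category if and only if $\R$ is a system of relations.
Consequently, the equipments with strong tabulators are, up to equivalence, exactly
the $\Rel_\R(\C)$ with $\R$ a system of relations on a category $\C$. The pair
$(\C,\R)$ is determined up to equivalence.
\end{theorem}
\begin{proof}
Let $\R$ be a system of relations, and let $\eta$ be the reflection of $\overline P$.
For any paths $U$ and $V$, repeated use of (b) shows that
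$\overline U\cdot\eta\cdot\overline V$ is an equivalence. Together with (P), this says
that the cell $\eta\colon P\Rightarrow L\overline P$ is a composite.

Conversely, if $\Rel_\R(\C)$ is a double category then it is an equipment. By Lemma
\ref{lem:sandwich}, each span $S$ has a map $\eta\colon S\to T$ to a relation which is
opcartesian as an element. Bijectivity of \eqref{eq:opcart} for empty $P$ and $Q$ says
that $\eta$ is a reflection. For $P=(U)$, empty $Q$ and identity sides, the function
\eqref{eq:opcart} is precomposition with $U\cdot\eta\colon U\cdot S\to U\cdot T$. So
$U\cdot\eta$ is an equivalence, and symmetrically so is $\eta\cdot V$. The remaining
assertions follow from Theorem \ref{thm:embedding}.
\end{proof}

Thus composites are reflections of pullback composites, and the opcartesian elements
are the reflections. We write $i\colon B\to I_B$ for the reflection of the identity
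span on $B$. The relation $I_B$ is the horizontal identity, so its generalised
elements are the vertical cells between arrows into $B$.

\begin{example}
All spans in a category with pullbacks form a system of relations; no products are
needed. The two-sided discrete fibrations form the system on $\mathbf{Cat}$ which
corresponds to the equipment $\Prof$ of profunctors.
\end{example}

\subsection{Cover factorisations}

We say that $\Rel_\R(\C)$ has \emph{cover factorisations} if every span has the form
$(e;l_T,\ e;r_T)$, with $e$ a cover and $T$ a relation.

\begin{proposition}\label{prop:covers}
Suppose that $\Rel_\R(\C)$ has cover factorisations. It is a double category if and
only if covers are stable under pullback along both legs of every relation.
\end{proposition}
\begin{proof}
By definition, a map of spans whose underlying arrow is a cover is an equivalence.
So cover factorisations are reflections. Since reflections are unique up to
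isomorphism, every reflection is a cover. By Theorem \ref{thm:classification}, we must
compare the stated condition with Definition \ref{def:system}(b).

Assume (b). A cover $e\colon X\to Y$ is an equivalence from the span $(e,e)$ to the
identity span on $Y$. For a relation $U\colon A\sto Y$, the map $U\cdot e$ is therefore
an equivalence with target $U$. It is a reflection, hence a cover, and its underlying
arrow is the pullback of $e$ along $r_U$. Left legs are treated symmetrically.

Conversely, $U\cdot\eta_S$ is the pullback of the cover $\eta_S$ along the right leg
of the relation $U(1,l_{LS})$. Under the stated condition it is a cover, hence an
equivalence. The same applies to $\eta_S\cdot V$.
\end{proof}

\subsection{Comprehension schemes and cartesian structure}

From now on $\C$ has finite products. For a replete class $\M$, an
\emph{$\M$-relation} is a span $S$ with $\langle l_S,r_S\rangle\in\M$. An equipment
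has an \emph{$\M$-comprehension scheme} if it has strong tabulators and its tabulators
are exactly the $\M$-relations. This is the condition of \cite{Lam22,HN25}, without the
assumption that the equipment is cartesian. Looking at spans into $1$ shows that
necessarily $\M=\Fib(\D)$.

\begin{proposition}\label{prop:comprehension}
Let $\D$ be an equipment with strong tabulators such that $\D_0$ has finite products.
The following are equivalent.
\begin{enumerate}
\item[(a)] $\D$ has an $\M$-comprehension scheme for some replete class $\M$.
\item[(b)] $\D$ is cartesian and all its vertical cells are invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $\D=\Rel_\R(\C)$ for a system of relations $\R$.

(a)$\Rightarrow$(b). Restrictability shows that arrows in $\M$ have pullbacks, which
again lie in $\M$. Whether a map of spans $A\sto B$ is an equivalence now depends only
on the corresponding map in $\C/(A\times B)$, so we may speak of equivalences over an
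object. By (P) for spans into $1$, an equivalence over $Y$ remains one over $Y'$ after
postcomposition with any arrow $Y\to Y'$.

Let $w$ be an equivalence over $Y$, viewed as a map of spans $Y\sto1$, and let
$Z\to Y'$ be any arrow. The span $(!,1_Z)\colon1\sto Z$ is a relation. Hence
$w\times1_Z=w\cdot(!,1_Z)$ is an equivalence over $Y\times Z$, and so over
$Y\times Y'$. By symmetry and composition, products of equivalences are equivalences.
If $m,m'\in\M$ have codomains $Y,Y'$, then $m\times m'$ is the product in
$\C/(Y\times Y')$ of a pullback of $m$ and a pullback of $m'$. It lies in $\M$ because
replete reflective subcategories are closed under limits. So products of relations
are relations, and products of reflections are reflections.

A cell into $S\times T$ is a pair of cells into $S$ and $T$. Every path has exactly
one cell into the identity span on $1$. This gives right adjoints to $\D\to\D\times\D$
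and $\D\to1$. The first preserves composites because products commute with pullback
composites and with reflections. The second does so because the identity span on $1$
is a relation. Thus $\D$ is cartesian.

Let $d_0,d_1$ be the legs of $I_B$, and let $\gamma\colon d_0\Rightarrow d_1$ be the
tabulating element. Postcomposing with endomorphisms of $B\times B$ shows that
$i\colon B\to I_B$ remains an equivalence when the legs of $I_B$ are replaced by any
pair $(d_j,d_k)$. The pair $(d_1,d_0)$ gives a cell $\sigma\colon d_1\Rightarrow d_0$
whose restriction along $i$ is the identity. Then $\gamma*\sigma$ and $\sigma*\gamma$
restrict to identities along $i$. The pairs $(d_0,d_0)$ and $(d_1,d_1)$ show that they
are identities. Every vertical cell is obtained from some $\gamma$ by precomposition,
so it is invertible.

(b)$\Rightarrow$(a). An element of $p\times q$ is a pair of elements, so the product of
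horizontal arrows is the product of spans. The pseudo double functor $\times$
preserves companions, conjoints and composites, and therefore extensions. So products
of reflections are reflections. This has two consequences. Products of equivalences
are equivalences. Also $I_{A\times B}\cong I_A\times I_B$ compatibly with $i$, so a
vertical cell between arrows into a product is a pair of vertical cells.

We also need that $K\cdot I\cdot w$ and $w\cdot I\cdot K$ are equivalences for every
equivalence $w$ and \emph{every} composable span $K$, where $I$ is the appropriate
horizontal identity. Indeed, $K\cdot I$ is obtained from the relation $I(r_K,1)$ by
postcomposing its left leg with $l_K$, so Definition \ref{def:system}(b) and (P) apply.
The other side is symmetric.

An object $\langle a,b\rangle\colon X\to A\times B$ of $\C/(A\times B)$ gives spans
$X^\sharp\colon A\sto B$ and $X^\flat\colon A\times B\sto1$. We claim that, for a map
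$w$ in this slice, $w^\sharp$ is an equivalence if and only if $w^\flat$ is. Write
$1_B$ for the identity span on $B$.

Suppose that $w^\flat$ is an equivalence. Let $K\colon A\sto A\times B\times B$ have
apex $A\times B$ and legs $(u,v)\mapsto u$ and $(u,v)\mapsto(u,v,v)$. Put
\[
FX=K\cdot I\cdot(X^\flat\times1_B)\colon A\sto B.
\]
By the preceding paragraphs, $Fw$ is an equivalence. A generalised element of $FX$
consists of $u,v,x,y$ and vertical cells
\[
\alpha\colon u\Rightarrow a(x),\qquad\beta\colon v\Rightarrow b(x),\qquad
\gamma\colon v\Rightarrow y,
\]
and its sides are $(u,y)$. Taking identity cells gives a map
$j_X\colon X^\sharp\to FX$. For a relation $T\colon A\sto B$, define
$s_X\colon\Hom(X^\sharp,T)\to\Hom(FX,T)$ by
\[
s_X(t)(u,v,x,y,\alpha,\beta,\gamma)=\alpha*t(x)*\beta^{-1}*\gamma .
\]
Both $j_X$ and $s_X$ are natural in $X$, and $j_X;s_X(t)=t$. So the function
$\Hom(w^\sharp,T)$ is a retract of the bijection $\Hom(Fw,T)$, and is itself bijective.

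Suppose instead that $w^\sharp$ is an equivalence. Put
\[
GX=(X^\sharp\times1_B)\cdot I\cdot(\Delta_B,!)\colon A\times B\sto1,
\]
so that $Gw$ is an equivalence. A generalised element of $GX$ consists of $x,y,v$ and
cells $\beta\colon b(x)\Rightarrow v$ and $\gamma\colon y\Rightarrow v$. Its left side
is $(a(x),y)$. Identity cells give $j_X\colon X^\flat\to GX$. For a map
$t\colon X^\flat\to T$ into a relation, put
\[
s_X(t)(x,y,v,\beta,\gamma)=(1_{a(x)},\ \gamma*\beta^{-1})*t(x).
\]
The same retract argument shows that $w^\flat$ is an equivalence.

The relations $A\sto B$ and the relations $A\times B\sto1$ are thus two replete
reflective subcategories of $\C/(A\times B)$ with the same equivalences, so they
coincide. In other words, the tabulators are the $\Fib(\D)$-relations.
Restrictability shows that $\Fib(\D)$ is closed under composition with isomorphisms.
Finally, $\Id_1$ has exactly one element at each stage, because $\D$ is cartesian. So
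the identity of $1$ is a fibration, and by restriction so is every identity.
\end{proof}

\subsection{The characterisation theorems}

For a factorisation system $(\E,\M)$ the $\M$-relations form a restrictable class. We
write $\Rel_{\E,\M}(\C)$ for the associated virtual double category. It is the one
proposed in \cite[\S5]{HN25}. Reflections are given by $\M$-images, so for a stable
system it is the usual double category of $\M$-relations.

\begin{theorem}\label{thm:virtual}
Let $\D$ be a virtual double category whose vertical category $\C$ has finite
products. The following are equivalent.
\begin{enumerate}
\item[(i)] $\D\simeq\Rel_{\E,\M}(\C)$ for a factorisation system $(\E,\M)$.
\item[(ii)] $\D$ has restrictions and strong tabulators, and every span is a cover
followed by a tabulator.
\end{enumerate}
The system is recovered as $(\Cov(\D),\Fib(\D))$. It is weakly stable if and only if
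$\D$ is a double category.
\end{theorem}
\begin{proof}
Under either condition we may take $\D=\Rel_\R(\C)$, by Theorem \ref{thm:embedding}.
There, an arrow is a cover exactly when it is left orthogonal to
$\langle l_T,r_T\rangle$ for every relation $T$.

Assume (i). The fibrations are the arrows in $\M$, and the covers are the arrows left
orthogonal to $\M$, that is, those in $\E$. Factorising $\langle l_S,r_S\rangle$ gives
a cover factorisation of $S$.

Assume (ii), and put $\E=\Cov(\D)$ and $\M=\Fib(\D)$. These classes are closed under
composition with isomorphisms, and they are orthogonal. A cover factorisation of
$(f,!)$ is an $(\E,\M)$-factorisation of $f$. Arrows in $\M$ have pullbacks by
restrictability. So $(\E,\M)$ is a factorisation system.

If $T$ is a relation, then $\langle l_T,r_T\rangle$ is right orthogonal to $\E$ and so
lies in $\M$. Conversely, let $S$ be an $\M$-relation, and write
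$\langle l_S,r_S\rangle=e;\langle l_T,r_T\rangle$ with $e$ a cover and $T$ a relation.
Uniqueness of factorisations makes $e$ invertible, so $S$ is a relation. This proves (i).

A leg of an $\M$-relation is an arrow in $\M$ followed by a product projection.
Conversely, every arrow in $\M$ and every product projection is such a leg. The last
assertion now follows from Proposition \ref{prop:covers}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\D$ be a double category whose vertical category $\C$ has finite products. The
following are equivalent.
\begin{enumerate}
\item[(i)] $\D\simeq\Rel_{\E,\M}(\C)$ for a factorisation system, which is then weakly
stable.
\item[(ii)] $\D$ is an equipment with strong tabulators, and every span is a cover
followed by a tabulator.
\item[(iii)] $\D$ is an equipment with an $\M$-comprehension scheme for a replete
class $\M$ closed under composition.
\item[(iv)] $\D$ is a cartesian equipment with strong tabulators, its vertical cells
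are invertible, and $\Fib(\D)$ is closed under composition.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:virtual} gives (i)$\Leftrightarrow$(ii), Theorem \ref{thm:embedding}
gives (i)$\Rightarrow$(iii), and Proposition \ref{prop:comprehension} gives
(iii)$\Leftrightarrow$(iv).

For (iii)$\Rightarrow$(i), we know that $\D\simeq\Rel_\R(\C)$, where the class $\R$ of
$\M$-relations is a system of relations. In particular, arrows in $\M$ have pullbacks
in $\M$. It remains to see that $\M$ is a right class, for which we use the classical
argument (compare \cite[\S2.2]{HN25}). Given $f\colon X\to Y$, reflecting $(f,!)$ gives
$f=e;m$ with $m\colon Z\to Y$ in $\M$. We show that $e$ is left orthogonal to every
$n\in\M$.

After pulling back $n$, a lifting problem consists of $n\colon N\to Z$ and
$u\colon X\to N$ with $u;n=e$. A solution is a section $k$ of $n$ with $e;k=u$. Since
$n;m\in\M$, there is a unique $k\colon Z\to N$ over $Y$ with $e;k=u$. The arrows $k;n$
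and $1_Z$ are both over $Y$ and agree after $e$, so they are equal. Every section of
$n$ is an arrow over $Y$, so $k$ is the only solution.
\end{proof}

\section{Several classes of factorisation systems}\label{sec:classes}

\subsection{Stable and weakly stable systems}

Let $\R$ be a system of relations on a finitely complete category. For
$f\colon X\to Y$ and $g\colon Z\to Y$ there is a canonical map of spans
\[
c_{g,f}\colon Z\times_YX\longrightarrow I_Y(g,f),
\]
which is a pullback of $i\colon Y\to I_Y$. Having \emph{Beck--Chevalley pullbacks} in
the sense of \cite{HN25} means that every $c_{g,f}$ is opcartesian, that is, a
reflection. If the identity spans are relations, then every $c_{g,f}$ is invertible
and the condition holds. In that case all vertical cells are identities, and the
equipment is called \emph{unit-pure}.

The next statement places the systems of \cite{HN25} within Theorem \ref{thm:main}.

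\begin{proposition}\label{prop:stable}
A weakly stable system on a finitely complete category is stable if and only if
$\Rel_{\E,\M}(\C)$ has Beck--Chevalley pullbacks.
\end{proposition}
\begin{proof}
The map $c_{g,f}$ is a reflection exactly when it lies in $\E$. This holds for a stable
system, because $i\in\E$.

Conversely, let $f\in\E$ and let $f'\colon Z\times_YX\to Z$ be its pullback along $g$.
The arrow $h\colon I_Y(g,f)\to I_Y(g,1)$ is the pullback of $f$ along a leg of a
relation, so $h\in\E$. We have $f';c_{g,1}=c_{g,f};h$ over $Z$, and the three arrows
other than $f'$ lie in $\E$. By two-out-of-three, $f'$ is an equivalence over $Z$. Its
target is $1_Z\in\M$, so it is a reflection and lies in $\E$.
\end{proof}

In particular, a weakly stable system on a finitely complete category is stable as
soon as $\M$ contains the diagonals. So the distinction is invisible for proper systems.

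\begin{example}\label{ex:setoids}
Let $\C$ be the category of sets with an equivalence relation and functions preserving
it. Let $\E$ consist of the maps which are surjective on equivalence classes. Let $\M$
consist, up to isomorphism, of the inclusions of unions of classes, with the induced
relation. A map factors through the union of the classes that its image meets, and
this gives a factorisation system.

A map in $\E$ remains in $\E$ when it is restricted over a union of classes or
multiplied by an object. So the system is weakly stable. It is not stable: the
inclusion $\{0\}\to\{0\sim1\}$ lies in $\E$, but its pullback along
$\{1\}\to\{0\sim1\}$ is $\varnothing\to\{1\}$. Hence the two classes of double
categories called DCR and DCR$'$ in \cite[\S5]{HN25} are different. The mechanism is
the failure of the Beck--Chevalley condition for presheaves on groupoids, observed by
Lawvere \cite{Law70}.
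\end{example}

\begin{example}
Neither half of weak stability implies the other. In $\mathbf{Top}$, dense maps are
stable under pullback along projections, but not along closed embeddings. For a
non-trivial group $G$, consider the reflective factorisation system \cite{CHK85} on
$G$-sets in which $\E$ consists of the maps inducing a bijection of orbit sets, and
$\M$ of the maps that are injective on each orbit. Working one orbit at a time shows
that $\E$ is stable along $\M$. But $G\to1$ lies in $\E$ and the projection
$G\times G\to G$ does not. In neither example do the relations form a double category.
\end{example}

\subsection{Independence of the hypotheses}

\begin{theorem}\label{thm:independence}
Among equipments with strong tabulators and a finitely complete vertical category, none
of \textup{(C)}, \textup{(B)}, \textup{(F)} follows from the other two. For \textup{(C)}
and \textup{(F)} there are unit-pure counterexamples.
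\end{theorem}
\begin{proof}
\emph{Condition} (B). Use Example \ref{ex:setoids}, Theorem \ref{thm:main} and
Proposition \ref{prop:stable}.

\emph{Condition} (F). Let $\C$ be the arrow category of $\mathbf{Set}$, with objects
$X=(X_1\to X_0)$. For $Y\to X$ and $x\in X_1$ with image $x_0\in X_0$, there is a map
of fibres $Y_x\to Y_{x_0}$. Let $\M$ consist of the arrows such that, for every $x$,
either $Y_x$ is empty or this map is bijective. This class is replete, is stable under
pullback, and contains the monomorphisms.

Every $Y\to X$ has a reflection into $\M$: keep $Y_0$, and replace each non-empty $Y_x$
by $Y_{x_0}$. So $w\colon Y\to Y'$ over $X$ is an equivalence exactly when $w_0$ is
bijective and $Y_1$ and $Y'_1$ have the same image in $X_1$. Both properties are
preserved by composition with any span. For the second, note that the image of a
composite of spans of sets is the relational composite of their images.

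Thus the $\M$-relations form a system of relations. The resulting equipment is
unit-pure, so it satisfies (B), and it satisfies (C) by Proposition
\ref{prop:comprehension}. However, both arrows in
\[
(\{0\}\hookrightarrow\{0,1\})\ \longrightarrow\ (\{0,1\}=\{0,1\})\ \longrightarrow\ 1
\]
lie in $\M$, and their composite does not.

\emph{Condition} (C). Let $G=\mathbb Z/2$ and let $\C$ be the category of $G$-sets.
Call $O\times O'\subseteq A\times B$ a \emph{block} if $O$ and $O'$ are orbits. Let
$\R$ consist of the spans $S\colon A\sto B$ such that, over each block, the map
$|S|\to A\times B$ is either bijective or not surjective. A map $f\times g$ sends each
block onto a block, so $\R$ is restrictable. The reflection $\eta\colon S\to LS$
replaces the part of $|S|$ over a block by the block itself whenever that part maps
onto the block, and changes nothing else.

Let $U\colon A'\sto A$ be any span, and let $O''\times O'$ be a block of $A'\times B$.
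Suppose that there is an orbit $O\subseteq A$ such that $S$ is surjective over
$O\times O'$ and $U$ is non-empty over $O''\times O$. The latter part of $U$ maps onto
$O''$ by equivariance. So $U\cdot S$ and $U\cdot LS$ are both surjective over
$O''\times O'$. If there is no such orbit, then $U\cdot\eta$ is bijective over
$O''\times O'$. In both cases $L(U\cdot\eta)$ is bijective over this block. Hence
$U\cdot\eta$ is an equivalence. The other side is symmetric, so $\R$ is a system of
relations.

Jointly monic spans lie in $\R$, so the equipment is unit-pure and satisfies (B). The
blocks of $A\times1$ are orbits, so the fibrations are the monomorphisms and (F) holds.
If the equipment were cartesian, Proposition \ref{prop:comprehension} would make every
relation jointly monic. But the span $G\leftarrow G+G\to G$ with both legs the
codiagonal is a relation, and it is not jointly monic.
\end{proof}

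The example for (F) is an instance of the distinction between reflective subuniverses
and modalities in \cite{RSS20}. The last two examples also show that neither
cartesianness nor closure under composition can be omitted from Theorem
\ref{thm:main}(iv). The equipment $\Prof$ shows the same for invertibility of vertical
cells: it is cartesian, it has strong tabulators, and its fibrations are the discrete
fibrations.

\subsection{Fibrations and algebraic relations}

Let $\mathfrak p$ be a fibration over $\C$ with finite products in its fibres,
preserved by reindexing. We write these as $\wedge$ and $\mathsf{t}$, and indicate
reindexing by variables. In the virtual double category $\Bil(\mathfrak p)$ of
\cite{HN25,Nas25}, a horizontal arrow $A\sto B$ is an object over $A\times B$. A cell
$(p_1,\dots,p_n)\Rightarrow q$ with sides $(f,g)$ is an arrow
\[
p_1(x_0,x_1)\wedge\dots\wedge p_n(x_{n-1},x_n)\longrightarrow q(f(x_0),g(x_n)).
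\]
Restrictions are given by reindexing. Nasu \cite{Nas25} proves that
$\Bil(\mathfrak p)$ is a cartesian equipment if and only if $\mathfrak p$ is elementary
existential, that is, it has equality and existential quantifiers satisfying the
Beck--Chevalley and Frobenius conditions.

\begin{theorem}\label{thm:automatic}
If $\Bil(\mathfrak p)$ is a double category, then it is a cartesian equipment. Hence it
is a double category if and only if $\mathfrak p$ is elementary existential.
\end{theorem}
\begin{proof}
The formula $(p\times q)((a,a'),(b,b'))=p(a,b)\wedge q(a',b')$ and the arrow
$\mathsf t\colon1\sto1$ give the two right adjoints as functors of virtual double
categories. We must show that they preserve composites. Since composites exist, they
are recognised by their universal property for empty $U$ and $V$. This settles the
case of $\mathsf t$.

Call $u\colon\psi(x,a)\to\chi(x)$ \emph{universal} if it is opcartesian for
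$\mathfrak p$ over the projection. As $\mathfrak p$ is a fibration, this means that
every $\psi(x,a)\to\chi'(x)$ factors through $u$ by a unique $\chi(x)\to\chi'(x)$. If
$u$ is universal, then $u;v$ is universal exactly when $v$ is. A globular binary cell
is a composite exactly when it is universal. In particular, the universal arrows out
of $\psi\colon X\sto A$ are the composites of $(\psi,\mathsf t)$, where
$\mathsf t\colon A\sto1$.

\emph{Step 1: universal arrows are stable under substitution for $x$.} This is the
canonical isomorphism $\psi(f,1)\odot\mathsf t\cong(\psi\odot\mathsf t)(f,1)$, which
holds in every equipment.

\emph{Step 2: if $u$ is universal, so is $\varphi(x)\wedge u$.} For any
$\theta\colon X\sto Z$, the unit law gives a universal arrow
\[
\lambda_\theta\colon\Id_X(y,x)\wedge\theta(x,z)\longrightarrow\theta(y,z).
\]
It is the unique such arrow that restricts to the identity along the unit cell, so it
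is natural in $\theta$ and $Z$. Apply this naturality to
$\varphi(z)\wedge u\colon\varphi(z)\wedge\psi(x,a)\to\varphi(z)\wedge\chi(x)$, with
parameters $(z,a)$ and $z$ respectively. Substituting $y$ for $z$ gives a commutative
square
\[
\begin{array}{ccc}
\Id_X(y,x)\wedge\varphi(y)\wedge\psi(x,a)&\longrightarrow&
\Id_X(y,x)\wedge\varphi(y)\wedge\chi(x)\\
\downarrow&&\downarrow\\
\varphi(y)\wedge\psi(y,a)&\longrightarrow&\varphi(y)\wedge\chi(y).
\end{array}
\]
Its vertical arrows are universal by Step 1. Put $U(y,x)=\Id_X(y,x)\wedge\varphi(y)$.
Since $u$ is a composite, cells $(U,\chi)\Rightarrow\chi'$ correspond to cells
$(U,\psi,\mathsf t)\Rightarrow\chi'$ by precomposition with the top arrow. So the
diagonal of the square is universal. The left arrow is universal, and hence so is the
bottom arrow.

\emph{Step 3: products.} The product of two binary composites $u,u'$ is
$u\wedge u'=(u\wedge1);(1\wedge u')$, which is universal by Steps 1 and 2. It remains
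to invert the comparison $\kappa\colon\Id_{A\times B}\to\Id_A\times\Id_B$. For
$\theta\colon A\times B\sto Z$, two applications of $\lambda$ give
\[
\Id_A(a,x)\wedge\Id_B(b,y)\wedge\theta(x,y,z)\longrightarrow
\Id_A(a,x)\wedge\theta(x,b,z)\longrightarrow\theta(a,b,z).
\]
By Steps 1 and 2 this is a composite $(\Id_A\times\Id_B,\theta)\Rightarrow\theta$. It
restricts to the identity along the unit cells. So its restriction along $\kappa$ is
$\lambda_\theta$, which is also a composite. Thus $\kappa\odot\theta$ is invertible,
and taking $\theta=\Id_{A\times B}$ shows that $\kappa$ is invertible.
\end{proof}

Now let $(\mathsf L,\mathsf R)$ be an algebraic weak factorisation system on a finitely
complete category, factorising $f$ as $Lf;Rf$ through an object $Ef$. We use the
following facts from \cite[\S\S2--3]{BG16}.
\begin{itemize}
\item The $\mathsf R$-algebras form a fibration $\mathfrak p_{\mathsf R}$ over $\C$.
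Reindexing is by pullback, and the fibre over $Y$ is monadic over $\C/Y$, with $Rf$
free on $f$. So the fibres have finite products, computed as in the slices.
\item A square $(u,v)$ from a coalgebra $(f,s)$ to an algebra $(g,p)$ has the filler
$\Phi_{f,g}(u,v)=s;E(u,v);p$. It is natural in morphisms of coalgebras and of algebras.
\end{itemize}
Factoring $(Lf,Rf)$ as $(1,Rf)$ followed by $(Lf,1)$, the counit and unit laws give
\begin{equation}\label{eq:filler}
\Phi_{Lf,Rf}(Lf,Rf)=1_{Ef}.
\end{equation}

The \emph{algebraic relations} of \cite[\S5]{HN25} are the horizontal arrows of
$\Bil(\mathfrak p_{\mathsf R})$. Its cells act faithfully on generalised elements of
the underlying spans, compatibly with substitution. The system is \emph{stable} if
coalgebras pull back: for every pullback square $f'\to f$ with $f$ a coalgebra, $f'$
has a unique coalgebra structure making the square a morphism of coalgebras.

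\begin{theorem}\label{thm:awfs}
For a stable algebraic weak factorisation system, $\Bil(\mathfrak p_{\mathsf R})$ is a
double category if and only if the system is an orthogonal factorisation system.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{thm:virtual}. Suppose that
$\Bil(\mathfrak p_{\mathsf R})$ is a double category, and let $f\colon X\to Y$ be a
coalgebra.

\emph{Step 1: reindexing along $f$ is faithful on algebras.} Let $\iota$ be the unit
element of $\Id_Y$. By Lemma \ref{lem:sandwich} there is an opcartesian element
$\theta$, with sides $(f,f)$, of some $H\colon Y\sto Y$. Let
$\varepsilon\colon H\Rightarrow\Id_Y$ be the globular cell with
$\theta;\varepsilon=f;\iota$. Put $t=\Phi_{f,H}(\theta,\Delta_Y)\colon Y\to|H|$. Both
$\varepsilon$ and $\iota\colon1_Y\to\Id_Y$ are morphisms of algebras, so
\[
t;\varepsilon=\Phi_{f,\Id_Y}(f;\iota,\ \Delta_Y)=\Phi_{f,1_Y}(f,1_Y);\iota=\iota .
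\]

Regard algebras $q,q'$ over $Y$ as horizontal arrows $1\sto Y$. A morphism
$c\colon q\to q'$ extends along $\iota$ to a cell $(q,\Id_Y)\Rightarrow q'$.
Substituting $\varepsilon$ gives a cell $\tilde c\colon(q,H)\Rightarrow q'$. The image
of $\tilde c$ under \eqref{eq:opcart} is the composite $q(1,f)\to q\to q'$. Since
$\theta$ is opcartesian, the reindexing of $c$ along $f$ determines $\tilde c$. On the
other hand, $t;\varepsilon=\iota$ gives $c(z)=\tilde c(z,t(y))$ for every generalised
element $z$ of $|q|$ over $y$. So $\tilde c$ determines $c$.

\emph{Step 2: $f$ is left orthogonal to every algebra $g$.} Fillers exist. For
uniqueness, we may pull back $g$ and assume that it is an algebra over $Y$. Let $s,s'$
be sections of $g$ with $f;s=f;s'$. Write $\ell\colon Y\to F$ and $\rho\colon F\to Y$
for $L(1_Y)$ and $R(1_Y)$. By freeness there are algebra morphisms
$a,a'\colon\rho\to g$ over $Y$ with $\ell;a=s$ and $\ell;a'=s'$.

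Let $k\colon X\times_YF\to F$ be the projection, and put
$\ell'=\langle1_X,f;\ell\rangle\colon X\to X\times_YF$. Since $\ell;\rho=1_Y$, the
square $(f,k)\colon\ell'\to\ell$ is a pullback. By stability it is a morphism of
coalgebras. Now \eqref{eq:filler} and naturality give
\[
k;a=k;\Phi_{\ell,\rho}(\ell,\rho);a=\Phi_{\ell',g}(f;s,\ k;\rho),
\]
and likewise for $a'$ and $s'$. Hence $k;a=k;a'$, so $a$ and $a'$ have the same
reindexing along $f$. By Step 1 they are equal, and therefore $s=s'$.

The arrows underlying coalgebras and algebras thus form an orthogonal factorisation
system. An algebra structure $p$ on $g$ fills the square $(1,Rg)\colon Lg\to g$, so it
is unique. For a square $(u,v)\colon g\to g'$ between algebras, both $p;u$ and
$E(u,v);p'$ fill $(u,Rg;v)\colon Lg\to g'$. So every such square is a morphism of
algebras. The same holds dually for coalgebras. Hence $(\mathsf L,\mathsf R)$ is the
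algebraic system associated with this orthogonal one.
\end{proof}

\begin{example}
The system for split epimorphisms on $\mathbf{Set}$ \cite[\S4]{BG16} factorises
$X\to Y$ through $X+Y$. Its coalgebras are the injections, each with a unique
structure, and its coalgebra morphisms are the pullback squares. So it is stable. It
is not orthogonal, since the square from $\varnothing\to1$ to $2\to1$ has two fillers.
Its algebraic relations therefore do not form a double category, contrary to the
expectation in \cite[\S5]{HN25}.
\end{example}

\section{Future work}\label{sec:future}

\subsection*{Algebraic relations}
Theorem \ref{thm:automatic} says when algebraic relations form a double category. We
have not given an intrinsic description of the virtual double categories
$\Bil(\mathfrak p_{\mathsf R})$ for arbitrary algebraic systems. Theorem
\ref{thm:embedding} does not apply to them in general, because a morphism of algebras
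need not be determined by its effect on elements. For split epimorphisms, for
instance, each algebraic relation has just one element with given sides.

\subsection*{Left-sided tabulators}
Under (C) and (B), Hoshino and Nasu need strong tabulators only for horizontal arrows
into $1$. Our proof of Proposition \ref{prop:comprehension} uses the tabulators of
horizontal identities. We do not know whether the left-sided ones suffice in Theorem
\ref{thm:main}(iv).

\begin{thebibliography}{CHK85}
\bibitem[AHS90]{AHS90} J.~Ad\'amek, H.~Herrlich and G.~E. Strecker.
\emph{Abstract and Concrete Categories}. Wiley, 1990.
\bibitem[Ale18]{Ale18} E.~Aleiferi. \emph{Cartesian double categories with an emphasis
on characterizing spans}. PhD thesis, Dalhousie University, 2018. arXiv:1809.06940.
\bibitem[BG16]{BG16} J.~Bourke and R.~Garner. Algebraic weak factorisation systems I:
accessible AWFS. \emph{J. Pure Appl. Algebra} 220:108--147, 2016.
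\bibitem[CHK85]{CHK85} C.~Cassidy, M.~H\'ebert and G.~M. Kelly. Reflective
subcategories, localizations and factorization systems.
\emph{J. Austral. Math. Soc. Ser. A} 38:287--329, 1985.
\bibitem[CKS84]{CKS84} A.~Carboni, S.~Kasangian and R.~Street. Bicategories of spans
and relations. \emph{J. Pure Appl. Algebra} 33:259--267, 1984.
\bibitem[CS10]{CS10} G.~S.~H. Cruttwell and M.~A. Shulman. A unified framework for
generalized multicategories. \emph{Theory Appl. Categ.} 24:580--655, 2010.
\bibitem[DPP10]{DPP10} R.~Dawson, R.~Par\'e and D.~Pronk. The span construction.
\emph{Theory Appl. Categ.} 24:302--377, 2010.
\bibitem[GP17]{GP17} M.~Grandis and R.~Par\'e. Span and cospan representations of weak
double categories. \emph{Categ. Gen. Algebr. Struct. Appl.} 6, 2017.
\bibitem[GS17]{GS17} N.~Gambino and C.~Sattler. The Frobenius condition, right
properness, and uniform fibrations. \emph{J. Pure Appl. Algebra} 221, 2017.
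arXiv:1510.00669.
\bibitem[HJ03]{HJ03} J.~Hughes and B.~Jacobs. Factorization systems and fibrations:
toward a fibred Birkhoff variety theorem.
\emph{Electron. Notes Theor. Comput. Sci.} 69:156--182, 2003.
\bibitem[HN25]{HN25} K.~Hoshino and H.~Nasu. Double categories of relations relative to
factorisation systems. \emph{Appl. Categ. Structures} 33, 2025. arXiv:2310.19428.
\bibitem[Kel91]{Kel91} G.~M. Kelly. A note on relations relative to a factorization
system. In \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488,
249--261. Springer, 1991.
\bibitem[Kle70]{Kle70} A.~Klein. Relations in categories.
\emph{Illinois J. Math.} 14:536--550, 1970.
\bibitem[Kou22]{Kou22} S.~R. Koudenburg. Formal category theory in augmented virtual
double categories. arXiv:2205.04890.
\bibitem[Lam22]{Lam22} M.~Lambert. Double categories of relations.
\emph{Theory Appl. Categ.} 38:1249--1283, 2022.
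\bibitem[Law70]{Law70} F.~W. Lawvere. Equality in hyperdoctrines and comprehension
schema as an adjoint functor. In \emph{Applications of Categorical Algebra},
Proc. Sympos. Pure Math. 17, 1--14. Amer. Math. Soc., 1970.
\bibitem[Nas25]{Nas25} H.~Nasu. Virtual double categories of relations relative to
fibrations. arXiv:2501.17869.
\bibitem[Nie12]{Nie12} S.~Niefield. Span, cospan, and other double categories.
\emph{Theory Appl. Categ.} 26:729--742, 2012.
\bibitem[Pav95]{Pav95} D.~Pavlovi\'c. Maps I: relative to a factorisation system.
\emph{J. Pure Appl. Algebra} 99:9--34, 1995.
\bibitem[RSS20]{RSS20} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy
type theory. \emph{Log. Methods Comput. Sci.} 16(1), 2020.
\bibitem[Shu08]{Shu08} M.~Shulman. Framed bicategories and monoidal fibrations.
\emph{Theory Appl. Categ.} 20:650--738, 2008.
\bibitem[WW08]{WW08} R.~F.~C. Walters and R.~J. Wood. Frobenius objects in cartesian
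bicategories. \emph{Theory Appl. Categ.} 20:25--47, 2008.
\end{thebibliography}

\end{document}
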